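\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wM}{\widehat M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
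\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fibering theorems for non-taut foliations]{Fibering theorems for non-taut transversely homogeneous foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a closed manifold which carries a non-taut transversely homogeneous foliation with compact isotropy fibers over $S^1$. The same holds for every non-taut Riemannian foliation whose transverse metric has cohomogeneity at most one, and we obtain a fibration over a torus whose dimension is read from the holonomy of the transverse Killing fields. The result is false in cohomogeneity two, and it is false for non-compact isotropy.
\end{abstract}

\maketitle

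\section{Introduction}

A foliation $\F$ on a closed manifold $M$ is \emph{transversely homogeneous}, with model $N=G/K$, when it is given by local submersions into $N$ that differ by elements of $G$. Let $G_\sharp$ and $K_\sharp$ be the quotients of $G$ and $K$ by the kernel of the action. If $K_\sharp$ is compact then $\F$ is a Riemannian foliation, and its structure was described by Blumenthal \cite{Blumenthal}. Lie foliations correspond to $K=\{e\}$.

The foliation is \emph{taut} if its leaves are minimal submanifolds for some metric on $M$. It is \emph{unimodular} if its basic cohomology does not vanish in degree $q=\operatorname{codim}\F$. For transversely orientable Riemannian foliations the two conditions agree, by a theorem of Masa \cite{Masa,Alvarez92}. The basic non-taut example is Carri\`ere's flow \cite{Carriere}, which lives on a torus bundle over the circle.

Mac\'ias-Virg\'os and Mart\'in-M\'endez showed that some fibration over the circle is always present. For a non-unimodular Lie foliation they proved that either $M$ or the leaf closures fiber over $S^1$ \cite{MM05}. Later they obtained the following result, in which $K_\sharp$ is called \emph{strongly unimodular} if $\det\Ad_{K_\sharp}\equiv1$.

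\begin{theorem}[{\cite[Theorem 1.3]{MM21}}]\label{OLD}
Let $\F$ be a non-unimodular $G/K$-transversely homogeneous foliation on a closed manifold $M$. Suppose that $G$ is connected, that $K_\sharp$ is compact and strongly unimodular, and that the fibers of the developing map have finitely many components. Then at least one of the following fibers over $S^1$: the manifold $M$, the leaf closures, or the total space of Blumenthal's principal $K_\sharp$-bundle over $M$.
\end{theorem}

We know of no later improvement of this statement. Our first result is that the first alternative always holds, and that the compactness of the isotropy is the only assumption needed on the transverse structure.

\begin{theorem}\label{MAINHOM}
Let $\F$ be a $G/K$-transversely homogeneous foliation on a closed manifold $M$, with $K_\sharp$ compact. If $\F$ is not taut (in particular, if it is transversely orientable and not unimodular), then $M$ fibers over $S^1$. Moreover, there is a bundle-like metric whose mean curvature form is basic, closed and nowhere zero.
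\end{theorem}

The hypotheses of Theorem \ref{OLD} force transverse orientability (Remark \ref{ORIENT}), so Theorem \ref{MAINHOM} contains it. The third alternative follows from the first one, while the second one can fail (Example \ref{EXCLOSURE}).

It is natural to ask whether every non-taut Riemannian foliation has this property. The answer depends on the amount of transverse symmetry. Let $\F$ be any Riemannian foliation, with transverse metric $g_T$, and let $\g$ be the Lie algebra of transverse Killing fields on the universal covering of $M$. The \emph{cohomogeneity} of $g_T$ is the least codimension, in the normal bundle, of the values of $\g$ at a point. It is zero in the situation of Theorem \ref{MAINHOM}. Each $\pi_1(M)$-invariant subspace $\w\subset\g$ defines a class
\begin{equation}\label{MODCLASS}
a_\w\in H^1(M;\R)=\mathrm{Hom}(\pi_1(M),\R),\qquad a_\w(\gamma)=-\log\bigl|\det(\gamma_*|_\w)\bigr|.
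\end{equation}
We write $\A$ for the linear span of these classes, and we call its elements \emph{modular classes}. By a theorem of \'Alvarez L\'opez \cite{Alvarez96}, the obstruction to tautness is one of them.

\begin{theorem}\label{MAIN}
Let $\F$ be a Riemannian foliation on a closed manifold $M$, with a transverse metric of cohomogeneity at most one. There is a linear map which assigns to each $a\in\A$ a closed basic $1$-form representing it, and this form is nowhere zero whenever $a\neq0$. Consequently $M$ fibers over the torus $T^k$, where $k=\dim\A$.

If $\F$ is not taut, then $k\geq1$, and there is a bundle-like metric, inducing the given transverse metric, whose mean curvature form is basic, closed and nowhere zero.
\end{theorem}

The number $k$ cannot be increased in general (Example \ref{EXCARRIERE}). Nor can the remaining hypotheses be relaxed, as the next result shows.

\begin{theorem}\label{SHARP}
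There is a closed $4$-manifold, no finite covering of which fibers over $S^1$, with a transversely orientable, non-unimodular Riemannian flow such that:
\begin{enumerate}
\item it has a transverse metric of cohomogeneity two;
\item it is transversely homogeneous and satisfies all the hypotheses of Theorem \ref{OLD} except the compactness of $K_\sharp$.
\end{enumerate}
\end{theorem}

As in \cite{MM05,MM21}, the fibrations come from Tischler's theorem \cite{Tischler}, applied to forms built from modular characters. The difficulty is to make these forms non-singular on $M$ itself. If $v$ generates the top exterior power of $\w$, then $a_\w$ is represented by $\dd\log\|v\|$, for a natural norm that varies with the point. This form has no zeros as soon as some Killing field has $v$ as an eigenvector with non-zero eigenvalue. We deduce from the compactness of $M$ that either such a field exists, or the form can be averaged so as to be constant on every Killing field. This step is a relative of Furstenberg's proof of the Borel density theorem \cite{Furstenberg} and of the description of cocompact subgroups of semisimple groups \cite{Witte}. It gives a dichotomy which is valid in every cohomogeneity (Theorem \ref{DICHOTOMY}).

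Section \ref{PRELIM} collects the known results that we use. Section \ref{THF} places transversely homogeneous foliations in this setting and characterizes the taut ones. Section \ref{MODULAR} proves the dichotomy, and Section \ref{COHOM} studies small cohomogeneity. In Section \ref{NONTAUT} we prove the theorems above, discuss the leaf closures and give the examples.

\begin{remark}
Everything is smooth, and $M$ and $N$ are connected. Lie groups are second countable, but they need not be connected.
\end{remark}

\section{Preliminaries}\label{PRELIM}

Throughout, $\F$ is a Riemannian foliation on the closed manifold $M$. Our reference for the general theory is \cite{Molino}.

\subsection{Transverse Killing fields}

Let $g_T$ be a holonomy-invariant metric on $Q=TM/T\F$. We fix a bundle-like metric inducing $g_T$ and identify $Q$ with $T\F^\perp$. All these objects are lifted, with the same names, to the universal covering $\wM$, whose deck group is $\Pi=\pi_1(M)$.

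A \emph{transverse Killing field} is a section of $Q$ which projects to a Killing field on each local quotient of the foliation. Let $\g$ be the Lie algebra of those defined on all of $\wM$, and let $\nabla$ be the transverse Levi-Civita connection. A field $X\in\g$ is determined by the values of $X$ and $\nabla X$ at one point, so $\g$ is finite-dimensional. Each $\gamma\in\Pi$ acts on $\g$ by the push-forward $\gamma_*\in\Aut(\g)$.

Seen as a vector field orthogonal to the leaves, $Z\in\g$ has constant length along each of its trajectories. Hence it has a complete flow $\phi^Z_t$, which preserves $\F$ and $g_T$.

\begin{definition}
For $x\in\wM$, let $\nu_x\subset Q_x$ be the orthogonal complement of $\{X_x\colon X\in\g\}$. The \emph{cohomogeneity} of $g_T$ is $\min_x\dim\nu_x$.
\end{definition}

Molino's central sheaf is a locally constant sheaf of transverse Killing fields which, together with $T\F$, spans the tangent spaces of the leaf closures. Its sections over $\wM$ form a $\Pi$-invariant subalgebra $\h\subset\g$, isomorphic to the structural Lie algebra of $\F$.

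\subsection{Tautness}

The natural map $H^1(M/\F)\to H^1(M;\R)$ is injective. A \emph{potential} of a class $a\in H^1(M;\R)$ will be a basic function $f$ on $\wM$ such that
$$f(\gamma x)=f(x)+a(\gamma)\quad\text{for all }\gamma\in\Pi.$$
Then $\dd f$ descends to a closed basic form on $M$ which represents $a$. We do not distinguish a form on $M$ from its lift.

The mean curvature form $\kappa$ is given by Rummler's formula: if $\chi$ is the (local) characteristic form of the leaves, then $i_X(\dd\chi+\kappa\wedge\chi)$ vanishes on the leaves for every vector $X$. The basic component of $\kappa$ is closed, and its class $\xi(\F)$ is the \emph{\'Alvarez class}.

\begin{theorem}\label{KNOWN}\
\begin{enumerate}
\item {\rm\cite{Alvarez92,Masa}} The class $\xi(\F)$ does not depend on the bundle-like metric, and it vanishes if and only if $\F$ is taut. If $\F$ is transversely orientable, this happens if and only if $\F$ is unimodular.
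\item {\rm\cite[Theorem 1.1]{Alvarez96}} With the notation \eqref{MODCLASS}, $\xi(\F)=a_\h$.
\item {\rm\cite{Dominguez}} There is a bundle-like metric for which $\kappa$ is basic.
\end{enumerate}
\end{theorem}

In \cite{Alvarez96}, item (2) reads $\xi=-2\pi\Delta_*(y_1)$. Here $2\pi\Delta_*(y_1)$ is the class of the connection form of the flat line bundle with fiber $\Lambda^{\dim\h}\h$, taken with respect to a section of unit length. That form is $-\dd\log\|v\|$, where $v$ is a parallel section, and its class is $-a_\h$.

\begin{remark}\label{REALIZE}
If $p=\dim\F>0$, every basic representative of $\xi(\F)$ is the mean curvature form of a bundle-like metric inducing $g_T$. Indeed, start from the metric in (3). Changing its transverse part does not affect $\kappa$. Multiplying its leafwise part by $e^{2\varphi/p}$, with $\varphi$ basic, replaces $\kappa$ by $\kappa-\dd\varphi$.
\end{remark}

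\begin{theorem}[Tischler \cite{Tischler}]\label{TISCHLER}
A closed manifold with $k$ closed $1$-forms that are linearly independent at every point fibers over $T^k$.
\end{theorem}

The fibration is obtained by integrating multiples of nearby closed forms with rational periods.

\subsection{Fixed points in projective space}

An endomorphism $Z$ of a finite-dimensional real vector space $E$ has a Jordan decomposition $Z=Z_e+Z_h+Z_n$. The summands are polynomials in $Z$; the first two are semisimple, with imaginary and real eigenvalues respectively, and the third is nilpotent. The following facts are classical; the second is Vinberg's fixed point theorem \cite{Vinberg}.

\begin{lemma}\label{FIXED}\
\begin{enumerate}
\item Given $v\neq0$, there is $\mu\in\R$ such that every limit point of $e^{tZ}[v]\in\PP(E)$, as $t\to+\infty$, is a line in $\ker(Z_h-\mu)\cap\ker Z_n$. If $Z_e=0$, the limit exists and is fixed by $e^{tZ}$.
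\item If a solvable Lie algebra $\ft$ acts on $E$ with real eigenvalues, then every non-empty compact invariant subset of $\PP(E)^k$ contains a fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Decompose $v$ into eigenvectors of $Z_h$, and let $v_\mu\neq0$ be the component with the largest eigenvalue. Let $m$ be maximal with $Z_n^mv_\mu\neq0$. Then
$$m!\,t^{-m}e^{-\mu t}e^{tZ}v=e^{tZ_e}\bigl(Z_n^mv_\mu+o(1)\bigr),$$
and $e^{tZ_e}$ stays in a compact group.

(2) Write $\ft=\ft'\oplus\R Z$, with $\ft'$ an ideal. By induction, the points of the given set fixed by $\ft'$ form a non-empty compact set, which is invariant under $e^{tZ}$. Apply (1) to each coordinate of one of its points.
\end{proof}

\section{Transversely homogeneous foliations}\label{THF}

In this section $\F$ is transversely homogeneous with model $N=G/K$, and $K_\sharp$ is compact. We give $N$ an invariant metric and take for $g_T$ the induced transverse metric.

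\subsection{Structure theorem}\label{STRUCTURE}

By \cite{Blumenthal}, there are a holonomy morphism $h\colon\Pi\to G_\sharp$ and an $h$-equivariant submersion $\wM\to N$ which defines the lifted foliation. Its lift $\dev\colon\wM\to\widehat N$ to the universal covering of $N$ is a locally trivial bundle with connected fibers \cite[Theorem 4.1]{Blumenthal}. So $\g$ is the algebra of Killing fields of the homogeneous manifold $\widehat N$, and \emph{$g_T$ has cohomogeneity zero}.

\begin{remark}\label{ORIENT}
Suppose that $G$ is connected and that $K_\sharp$ is strongly unimodular. For $k\in K_\sharp$, the determinant of $k$ on the tangent space of $N$ at the base point is $\det\Ad_{G_\sharp}(k)/\det\Ad_{K_\sharp}(k)>0$. Hence $N$ has an invariant orientation, and $\F$ is transversely orientable. Without this last property, non-unimodularity does not produce a fibration, as is shown by the foliation by points of the projective plane.
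\end{remark}

\subsection{Unimodular foliations}

Let $\overline\Gamma$ be the closure of $\Gamma=h(\Pi)$ in $G_\sharp$, and let $m_{\overline\Gamma}=|\det\Ad_{\overline\Gamma}|$ be its modular function. The next criterion tells when Theorem \ref{MAINHOM} applies. For Lie foliations it goes back to \cite{EN}, and its ``if'' part is proved in \cite{MM21} under further hypotheses. We derive it from Theorem \ref{KNOWN}.

\begin{proposition}\label{CRITERION}
We have $\xi(\F)=-\log m_{\overline\Gamma}\circ h$. Hence $\F$ is taut if and only if $\overline\Gamma$ is unimodular.
\end{proposition}

\begin{proof}
Let $\widehat G\subset\Iso(\widehat N)$ consist of all the lifts of the elements of $G_\sharp$. It is a covering group of $G_\sharp$, whose kernel is the deck group $D$ of $\widehat N$. It acts transitively with compact isotropy, so it is closed in $\Iso(\widehat N)$ and has finitely many components. The map $\dev$ is equivariant for a lift $\widehat h\colon\Pi\to\widehat G$ of $h$. Put $\widehat\Gamma=\widehat h(\Pi)$.

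The holonomy pseudogroup of $\F$ is equivalent to the one generated by $\widehat\Gamma$ on $\widehat N$. Therefore $\h$ is the Lie algebra of the closure $H$ of $\widehat\Gamma$ \cite[Appendix D]{Molino}, and $\gamma_*$ acts on it as $\Ad(\widehat h(\gamma))$. The inverse image of $\overline\Gamma$ in $\widehat G$ is the closure $H'$ of $\widehat\Gamma D$; call its Lie algebra $\h'$.

Let $g\in\widehat\Gamma$ lie in the identity component of $\widehat G$. Then $g$ centralizes $D$, so $gyg^{-1}y^{-1}\in\widehat\Gamma$ for all $y\in\widehat\Gamma D$. Passing to the closure gives $gyg^{-1}y^{-1}\in H$ for all $y\in H'$, and therefore $\Ad(g)$ is the identity on $\h'/\h$. So $a_\h$ and $-\log m_{\overline\Gamma}\circ h$ agree on a subgroup of finite index in $\Pi$. Being morphisms to $\R$, they are equal.
\end{proof}

\section{Modular classes}\label{MODULAR}

We return to an arbitrary Riemannian foliation. No assumption on the cohomogeneity is made in this section. Let $J\subset\Aut(\g)$ be the group generated by the maps $e^{\ad Z}$, $Z\in\g$.

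\subsection{A family of scalar products}

Following Kostant's description of Killing fields by their $1$-jets \cite{Kostant}, we attach to each $x\in\wM$ the scalar product on $\g$ given by
$$b_x(X,Y)=g_T(X,Y)_x+g_T(\nabla X,\nabla Y)_x.$$
It depends smoothly on $x$ and is constant along the leaves. For $\omega\in\Aut(\g)$ we write $\omega^*b=b(\omega\,\cdot,\omega\,\cdot)$.

\begin{lemma}\label{EQUIV}
For $\gamma\in\Pi$ and $Z\in\g$,
$$b_{\gamma x}=(\gamma_*^{-1})^*b_x,\qquad b_{\phi_t^Z(x)}=(e^{t\,\ad Z})^*b_x.$$
\end{lemma}

\begin{proof}
The first formula holds because $\gamma$ preserves $g_T$. The field $Z$ preserves $g_T$ and $\nabla$, so
$$Z\,b(X,Y)=b([Z,X],Y)+b(X,[Z,Y]).$$
Integrating this linear equation along a trajectory gives the second formula.
\end{proof}

The compactness of $M$ enters through the following lemma.

\begin{lemma}\label{COMPACT}
There is a compact set $\Omega\subset\Aut(\g)$ such that every $g\in J$ can be written as $g=\omega\gamma_*^{-1}$, with $\omega\in\Omega$ and $\gamma\in\Pi$.
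\end{lemma}

\begin{proof}
Fix $x_0\in\wM$ and a compact set $C_0\subset\wM$ whose translates cover $\wM$. The set
$$\Omega=\{\omega\in\Aut(\g)\colon\omega^*b_{x_0}=b_z\text{ for some }z\in C_0\}$$
is compact. Since $g$ is a finite product of exponentials, Lemma \ref{EQUIV} gives a point $y$ with $b_y=g^*b_{x_0}$. Write $y=\gamma z$ with $z\in C_0$. Then $(g\gamma_*)^*b_{x_0}=b_z$, so $g\gamma_*\in\Omega$.
\end{proof}

\subsection{Invariant subspaces}

Choose $\Pi$-invariant subspaces $\w_1,\dots,\w_k$ of $\g$ whose classes $a_1,\dots,a_k$ form a basis of $\A$. Let $v_i\in\Lambda\g$ generate the top exterior power of $\w_i$, so that
\begin{equation}\label{EIGEN}
\gamma_*^{-1}v_i=\pm e^{a_i(\gamma)}v_i.
\end{equation}
Both $\g$ and $\Aut(\g)$ act on $\Lambda\g$, and $\omega(Z\cdot v)=\omega(Z)\cdot\omega(v)$. Let $V_i$ be the $\g$-submodule generated by $v_i$. The submodule generated by $\omega v_i$ is then $\omega V_i$. In particular $V_i$ is $\Pi$-invariant.

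The point $o=([v_1],\dots,[v_k])\in\PP(\Lambda\g)^k$ is fixed by $\Pi$. Thus $Jo\subset\Omega o$ by Lemma \ref{COMPACT}, and therefore
\begin{equation}\label{KEY}
\overline{Jo}\subset\Aut(\g)\,o.
\end{equation}

Let $\rr$ be the radical of $\g$, and define a linear form on $\g$ by
$$\tau_i(Z)=\trace(Z|_{V_i})/\dim V_i.$$
It vanishes on $[\g,\g]$, hence on every Levi subalgebra.

\begin{proposition}\label{DENSITY}
There are a Levi subalgebra $\s\subset\g$ and an Iwasawa decomposition $\s=\mathfrak c\oplus\fa\oplus\fn$ such that, for every $i$:
\begin{enumerate}
\item $\fn\cdot v_i=0$, and there is $\lambda_i\in\fa^*$ with $X\cdot v_i=\lambda_i(X)v_i$ for all $X\in\fa$;
\item for each $Z\in\rr$, the endomorphism $Z|_{V_i}-\tau_i(Z)$ commutes with $\g$ and is semisimple with imaginary eigenvalues.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with any Levi subalgebra and any Iwasawa decomposition, and consider the solvable subalgebra $\ft=\fa+\fn+[\g,\rr]$. The ideal $[\g,\rr]$ acts trivially on every simple finite-dimensional $\g$-module \cite[\S5.3]{Bourbaki}. By looking at a composition series of $\Lambda\g$, we see that $\ft$ acts on it with real eigenvalues, and that $\fn$ and $[\g,\rr]$ act nilpotently.

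By Lemma \ref{FIXED}(2), $\ft$ fixes a point of $\overline{Jo}$. By \eqref{KEY}, this point is $\omega o$ for some $\omega\in\Aut(\g)$, so $\omega^{-1}\ft$ fixes $o$. We replace $\s$ and its Iwasawa decomposition by their images under $\omega^{-1}$, which leaves $[\g,\rr]$ unchanged. Now $\ft$ preserves each line $\R v_i$. This gives (1), and also $[\g,\rr]\cdot v_i=0$.

The vectors annihilated by an ideal form a submodule, so $[\g,\rr]\cdot V_i=0$. Hence each $Z\in\rr$ commutes with $\g$ on $V_i$, and so do the Jordan components of $Z|_{V_i}$. Take a limit point of $e^{t\,\ad Z}o$ as $t\to+\infty$, and use \eqref{KEY} to write it as $\omega'o$. By Lemma \ref{FIXED}(1), $\omega'v_i$ belongs to the submodule
$$V_i'=\ker(Z_h-\mu)\cap\ker Z_n\subset V_i$$
for some $\mu\in\R$. Then $V_i'$ contains $\omega'V_i$, which has the same dimension as $V_i$. Thus $V_i'=V_i$, that is, $Z|_{V_i}=Z_e+\mu$. Taking traces gives $\mu=\tau_i(Z)$.
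\end{proof}

A scalar product $b$ on $\g$ induces a norm $\|\cdot\|_b$ on $\Lambda\g$. For $a=\sum c_ia_i\in\A$ we put
$$\lambda_a=\sum c_i\lambda_i,\qquad\tau_a=\sum c_i\tau_i,\qquad u_a(x)=\sum c_i\log\|v_i\|_{b_x}.$$
Lemma \ref{EQUIV} and \eqref{EIGEN} show that $u_a$ is a potential of $a$. Lemma \ref{EQUIV} and Proposition \ref{DENSITY}(1) show that
\begin{equation}\label{DERIV}
Xu_a\equiv\lambda_a(X)\quad\text{for all }X\in\fa.
\end{equation}
So $\dd u_a$ has no zeros when $\lambda_a\neq0$.

\subsection{Averaging}

It remains to deal with the subspace $\A'=\{a\in\A\colon\lambda_a=0\}$.

\begin{proposition}\label{AVERAGE}
Each $a\in\A'$ has a potential $\overline u_a$, depending linearly on $a$, such that $Z\overline u_a\equiv\tau_a(Z)$ for all $Z\in\g$.
\end{proposition}

\begin{proof}
\emph{Step 1. A compact orbit.} Define $\rho\colon J\to\prod_i\SL(V_i)$ by
$$\rho_i(g)=\det(g|_{V_i})^{-1/\dim V_i}\,g|_{V_i},$$
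and let $L$ be the closure of $\rho(J)$. By Proposition \ref{DENSITY}(2), the subgroup of $\rho(J)$ generated by $\rr$ is central and relatively compact. The subgroup generated by $\s$ is a connected semisimple linear group. It is therefore closed, and the first factor of its Iwasawa decomposition is compact. Hence $L=CB$, where $C$ is a compact subgroup and $B$ is the subgroup generated by $\fa+\fn$.

Since $B$ fixes $o$, the orbit $\OO=Lo=Co$ is a compact submanifold of $\prod_i\PP(V_i)$. It is preserved by $\Pi$, because $\Pi$ normalizes $L$ and fixes $o$.

\emph{Step 2. A function on the orbit.} If $\ell=(\ell_i)\in L$ fixes $o$, write $\ell_iv_i=\mu_i(\ell)v_i$. For $a=\sum c_ia_i\in\A'$, the morphism $\ell\mapsto\sum c_i\log|\mu_i(\ell)|$ from the stabilizer $L_o$ to $\R$ vanishes on $B$, because $\lambda_a=0$. It also vanishes on the compact group $C\cap L_o$. As $L_o=(C\cap L_o)B$, it vanishes identically. Therefore
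$$F_a(b,\ell o)=\sum c_i\log\|\ell_iv_i\|_b$$
is a well-defined smooth function of a scalar product $b$ on $\g$ and a point of $\OO$.

It satisfies, for all $y\in\OO$,
\begin{equation}\label{TRANSF}
F_a(\omega^*b,y)=F_a(b,\omega y)+
\begin{cases}
t\,\tau_a(Z)&\text{if }\omega=e^{t\,\ad Z},\\
a(\gamma)&\text{if }\omega=\gamma_*^{-1}.
\end{cases}
\end{equation}
The first case follows from $\omega|_{V_i}=e^{t\tau_i(Z)}\rho_i(\omega)$. For the second one, \eqref{EIGEN} gives
$$\omega\ell_iv_i=\pm e^{a_i(\gamma)}(\omega\ell\omega^{-1})_iv_i,$$
and we have $\omega\ell\omega^{-1}o=\omega\ell o$.

\emph{Step 3. Integration.} A scalar product $b$ determines a round metric on each $\PP(V_i)$, and hence a Riemannian metric on $\OO$. Let $m_b$ be the associated probability measure, which is smooth in $b$. Both maps $\omega$ in \eqref{TRANSF} carry $m_{\omega^*b}$ to $m_b$. Define
$$\overline u_a(x)=\int_\OO F_a(b_x,y)\,\dd m_{b_x}(y).$$
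This function is smooth, basic and linear in $a$. By \eqref{TRANSF} and Lemma \ref{EQUIV},
\[
\overline u_a(\phi^Z_t(x))=\overline u_a(x)+t\,\tau_a(Z),\qquad\overline u_a(\gamma x)=\overline u_a(x)+a(\gamma).\qedhere
\]
\end{proof}

\subsection{A dichotomy}

\begin{theorem}\label{DICHOTOMY}
Let $\F$ be any Riemannian foliation on a closed manifold. There is a linear map $a\mapsto\theta_a$ from $\A$ to the closed basic $1$-forms, with $[\theta_a]=a$, such that for each $a\in\A$ one of the following holds on $\wM$:
\begin{enumerate}
\item $\theta_a(Z)\equiv1$ for some $Z\in\g$;
\item $\theta_a(Z)\equiv0$ for all $Z\in\g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a complement $\A''$ of $\A'$ in $\A$. For $a=a'+a''$, put $\theta_a=\dd\overline u_{a'}+\dd u_{a''}$.

If $a''\neq0$, there is $X\in\fa$ with $\lambda_{a''}(X)=1$. Since $\tau_{a'}$ vanishes on $\s$, Proposition \ref{AVERAGE} and \eqref{DERIV} give $\theta_a(X)\equiv1$. If $a''=0$, then $\theta_a(Z)\equiv\tau_a(Z)$ for all $Z\in\g$. So we are in case (1) or (2) according as $\tau_a\neq0$ or $\tau_a=0$.
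\end{proof}

\section{Small cohomogeneity}\label{COHOM}

We now examine the second case of Theorem \ref{DICHOTOMY}. The arguments adapt the usual theory of cohomogeneity one actions, allowing for the fact that $\g$ acts only transversely and that its orbits need not be closed.

\subsection{Slices}

For $x\in\wM$, let $\g_x=\{Z\in\g\colon Z_x=0\}$. The flows of these fields fix $x$. Their derivatives generate a connected group $K_x$ of isometries of $Q_x$, which preserves $\nu_x$.

\begin{lemma}\label{SLICE}\
\begin{enumerate}
\item Every point near $x$ can be moved, by the flow of a field in $\g$ and a path in a leaf, to a point $\exp_x(w)$ with $w\in\nu_x$.
\item In cohomogeneity zero, $\nu_x=0$ for all $x$.
\item In cohomogeneity one, if $\dim\nu_x\geq2$ then $K_x$ is transitive on the unit sphere of $\nu_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in a local quotient around $x$. Let $\mathfrak m$ be a complement of $\g_x$ in $\g$. The map $(Z,w)\mapsto\phi_1^Z(\exp_xw)$ is a diffeomorphism from a neighborhood of the origin in $\mathfrak m\times\nu_x$ onto a neighborhood $U$ of $x$. This proves (1).

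Near $x$, the fields in $\g_x$ are tangent to the slice $\exp_x(\nu_x)$, where they correspond to the linear action of $K_x$. The fields in $\mathfrak m$ span a complement of the tangent space of the slice. Since the flows preserve $\dim\nu$, its value at $\phi_1^Z(\exp_xw)$ is the codimension of the orbit $K_xw$ in $\nu_x$.

The least value $c_x$ of this codimension is attained for $w$ in a non-empty Zariski open set. Hence $c_x$ is the minimum of $\dim\nu$ on every non-empty open subset of $U$. It follows that $c_x$ is locally constant in $x$, and so it equals the cohomogeneity.

The orbits of $K_x$ lie in spheres, so $c_x=0$ forces $\nu_x=0$. If $c_x=1$ and $\dim\nu_x\geq2$, then $K_x$ has an open orbit in the unit sphere, which is connected. An open orbit of a group of isometries is also closed, and (3) follows.
\end{proof}

\subsection{Invariant potentials}

\begin{proposition}\label{COHONE}
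Suppose that $g_T$ has cohomogeneity one, and that some non-zero class has a potential annihilated by $\g$. Then there is a closed, basic, nowhere zero $1$-form $\eta$ on $M$ which vanishes on $\g$, and every such class is a multiple of $[\eta]$.
\end{proposition}

\begin{proof}
Let $a\neq0$ be such a class and let $f$ be its potential. Notice that $f$ is unbounded.

\emph{Step 1. We have $\dim\nu_x=1$ for all $x$.} For a unit vector $w\in\nu_x$, let $\sigma_w\colon\R\to\wM$ be the geodesic with initial velocity $w$. It remains orthogonal to the leaves and projects to geodesics of the local quotients. Since $g_T(\dot\sigma_w,Z)$ is constant for $Z\in\g$, its velocity remains in $\nu$. We call
$$\Phi_w(t)=\bigl(f(\sigma_w(t)),\ \dim\nu_{\sigma_w(t)}\bigr)$$
the \emph{profile} of $w$.

Holonomy transport along the leaves and the flows of $\g$ are transverse isometries. So they commute with the geodesic flow on $Q$, up to transport along the leaves. They also preserve $f$ and $\nu$. Therefore they do not change the profile.

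By Lemma \ref{SLICE}(3), all the unit vectors of $\nu_x$ have the same profile up to the reflection $t\mapsto-t$, and this profile is an even function when $\dim\nu_x\geq2$. Moreover, the profile of $\dot\sigma_w(t_0)$ is $\Phi_w(t_0+\cdot\,)$. By Lemma \ref{SLICE}(1), the profile at $x$, taken up to isometries of $\R$, is thus locally constant in $x$. Since $\wM$ is connected, there is a single profile $\Phi=(\varphi,r)$. Every pair $(f(x),\dim\nu_x)$ is a value of $\Phi$, and $\varphi$ is symmetric about every $t$ with $r(t)\geq2$.

Suppose that $\dim\nu_x\geq2$, and choose $\gamma$ with $a(\gamma)\neq0$. Then $\dim\nu_{\gamma x}\geq2$ and $f(\gamma x)\neq f(x)$. So $\varphi$ has two different centers of symmetry, and it is periodic. This makes $f$ bounded, a contradiction.

\emph{Step 2. The form $\eta$.} Now $\nu$ is a smooth line bundle on the simply connected manifold $\wM$. Let $Y$ be a unit section and $\eta$ its dual form; up to sign, they do not depend on $a$. The form $\eta$ is basic, and $\eta(Z)=0$ and $\mathcal L_Z\eta=0$ for all $Z\in\g$. Hence $i_Z\dd\eta=0$. As $\dd\eta$ is basic and $\g$ spans a hyperplane of $Q$ at each point, we get $\dd\eta=0$.

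Write $\eta=\dd s$. The flow of $Y$ is complete and identifies $\wM$ with $s^{-1}(0)\times\R$, so the level sets of $s$ are connected. Since $\dd f$ vanishes on $\ker\eta$, we have $f=\psi\circ s$ for a smooth function $\psi$ on $\R$.

Each $\gamma\in\Pi$ satisfies $s\circ\gamma=\pm s+e(\gamma)$ for some constant $e(\gamma)$. If the sign is negative, then $\gamma$ preserves a level set of $s$, and so $a(\gamma)=0$. Such elements would generate $\Pi$ if there were any, and this contradicts $a\neq0$. Thus $\eta$ descends to $M$, its class is $e$, and
$$\psi(t+e(\gamma))=\psi(t)+a(\gamma).$$
In particular $e\neq0$ and $\psi'$ is periodic. If $c$ is the mean value of $\psi'$, then $\psi(t)-ct$ is bounded. Applying the last equation to the powers of $\gamma$ gives $a(\gamma)=c\,e(\gamma)$.
\end{proof}

\section{Non-taut foliations}\label{NONTAUT}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{MAIN}]
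Take the forms $\theta_a$ of Theorem \ref{DICHOTOMY}. The classes $a$ for which $\theta_a$ vanishes on $\g$ form a subspace $\A_0\subset\A$. If $\A_0=0$, then $\theta_a$ is nowhere zero for every $a\neq0$. This is always so in cohomogeneity zero, by Lemma \ref{SLICE}(2).

Otherwise $\A_0=\R[\eta]$, where $\eta$ is the form of Proposition \ref{COHONE}. Choose a complement $\A_1$ of $\A_0$, and represent the class $t[\eta]+a$, with $a\in\A_1$, by the form $t\eta+\theta_a$. If $a\neq0$, this form takes the constant value $1$ on some $Z\in\g$, because $\eta(Z)=0$. If $a=0$ and $t\neq0$, it is a non-zero multiple of $\eta$. In both cases it has no zeros.

The forms assigned to a basis of $\A$ are therefore linearly independent at every point, and $M$ fibers over $T^k$ by Theorem \ref{TISCHLER}.

Finally, if $\F$ is not taut, then $\dim\F>0$ and $\xi(\F)=a_\h$ is a non-zero element of $\A$, by Theorem \ref{KNOWN}. Its nowhere zero representative is a mean curvature form, by Remark \ref{REALIZE}.
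\end{proof}

\begin{proof}[Proof of Theorem \ref{MAINHOM}]
The transverse metric induced from $N$ has cohomogeneity zero (Subsection \ref{STRUCTURE}), so Theorem \ref{MAIN} applies. The statement about unimodularity follows from Theorem \ref{KNOWN}(1).
\end{proof}

\begin{corollary}\label{LOWCODIM}
A closed manifold fibers over $S^1$ if it carries a non-unimodular Lie foliation, or a non-taut Riemannian foliation of codimension at most two.
\end{corollary}

\begin{proof}
Lie foliations are transversely orientable and have trivial isotropy. In the second case $a_\h\neq0$, so $\g\neq0$ and the cohomogeneity is at most one.
\end{proof}

\subsection{The closure of the leaves}

The position of the leaf closures with respect to the fibration is governed by the structural Lie algebra. The formula \eqref{TRACE} below is essentially contained in \cite{Alvarez96}.

\begin{proposition}\label{CLOSURES}
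Let $\F$ be a non-taut foliation as in Theorem \ref{MAIN}.
\begin{enumerate}
\item If $\h$ is not unimodular, there is a fibration $M\to S^1$ whose restriction to each leaf closure is a fibration.
\item If $\h$ is unimodular, there is a fibration $M\to S^1$ which is constant on each leaf closure.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta$ be a nowhere zero basic representative of $\xi(\F)$, and let $v$ generate the top exterior power of $\h$. The forms $\theta$ and $\dd\log\|v\|_{b_x}$ differ by the differential of a basic function on $M$, which is constant on the leaf closures. So Lemma \ref{EQUIV} gives
\begin{equation}\label{TRACE}
\theta(Z)\equiv\trace(\ad Z|_\h)\quad\text{for all }Z\in\h.
\end{equation}

(1) By \eqref{TRACE} and a partition of unity, there is a vector field $Y$ on $M$, tangent to the leaf closures, with $\theta(Y)=1$. A closed form with rational periods which is close enough to $\theta$ is still positive on $Y$. A multiple of it defines the required fibration.

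(2) Now $\theta$ vanishes on the leaf closures. Let $\varpi\colon P\to M$ be the bundle of transverse orthonormal frames. By Molino's theorem, the closures of the lifted leaves are the fibers of an $\mathrm O(q)$-equivariant fibration $\beta\colon P\to W$, and they project onto the leaf closures of $\F$. The subspace
$$\mathcal R=\{a\in H^1(M;\R)\colon\varpi^*a\in\beta^*H^1(W;\R)\}$$
is defined over $\mathbb Q$. It contains $[\theta]$, since $\varpi^*\theta$ is closed and vanishes on the fibers of $\beta$.

Every class $[\alpha]\in\mathcal R$ has a basic representative. Indeed, write $\varpi^*\alpha=\beta^*\vartheta+\dd\varphi$. After averaging over $\mathrm O(q)$, the function $\varphi$ descends to $M$, and $\alpha-\dd\varphi$ vanishes on the leaves.

Thus $\theta=\sum t_j\alpha_j+\dd\varphi_0$, where the $\alpha_j$ are closed basic forms with rational periods and $\varphi_0$ is basic. Replacing the $t_j$ by nearby rational numbers, we get a nowhere zero closed basic form with rational periods. A multiple of it defines a fibration which is constant on the leaves, hence on their closures.
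\end{proof}

\subsection{Examples}

Fix a matrix $A\in\SL(2,\Z)$ with eigenvalues $\lambda>1$ and $\lambda^{-1}$. We use linear coordinates $(y_1,y_2)$ on $\R^2$ in which $A(y_1,y_2)=(\lambda y_1,\lambda^{-1}y_2)$.

\begin{example}\label{EXCARRIERE}
Let $T_A^3$ be the quotient of $T^2\times\R$ by $(y,t)\mapsto(Ay,t+1)$. Carri\`ere's flow \cite{Carriere} is the Lie foliation on $T^3_A$ tangent to $\partial_{y_2}$. The transverse Killing field $\partial_{y_1}$ spans an invariant line, whose class is $-\log\lambda\,[\dd t]$.

The product of $k$ copies of this flow is a Lie foliation with $k$ independent modular classes, on a manifold whose first Betti number is $k$. So $\dim\A=k$, and this manifold does not fiber over $T^{k+1}$.
\end{example}

\begin{example}\label{EXCLOSURE}
Let $M$ be the quotient of $T^2\times T^2\times S^2\times\R$ by the commuting maps
$$(y,y',z,t)\mapsto(Ay,Ay',z,t+1),\qquad(y,y',z,t)\mapsto(-y,-y',-z,t).$$
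On the universal covering, the submersion $(y_1,y_1',\lambda^t)$ onto the upper half-space has connected fibers. It defines a transversely homogeneous foliation on $M$, where $G$ is the group of orientation-preserving similarities of $\R^2$ and $K=\mathrm{SO}(2)$.

The group $\overline\Gamma=\R^2\rtimes\{\pm\lambda^n\colon n\in\Z\}$ is not unimodular. By Proposition \ref{CRITERION}, the foliation satisfies the hypotheses of Theorem \ref{OLD}. Each leaf closure is diffeomorphic to $(T^4\times S^2)/\pm$, whose first Betti number is zero. So no leaf closure fibers over $S^1$.
\end{example}

Our last example is a suspension of Carri\`ere's construction over a surface.

\begin{proof}[Proof of Theorem \ref{SHARP}]
Let $\Lambda\subset\mathrm{PSL}(2,\R)$ be the fundamental group of a closed hyperbolic surface, and let $\epsilon\colon\Lambda\to\Z$ be an epimorphism. Let $M$ be the quotient of $\HH^2\times T^2$ by the action
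$$\gamma(z,y)=(\gamma z,A^{\epsilon(\gamma)}y),$$
so that $\Pi=\Z^2\rtimes\Lambda$. Let $\F$ be the flow tangent to $\partial_{y_2}$. It is transversely orientable.

Integrating a closed $1$-form on the surface, we find a function $u$ on $\HH^2$ with $u(\gamma z)=u(z)-\epsilon(\gamma)\log\lambda$. The metric
$$g_{\HH^2}+e^{2u}\dd y_1^2+e^{-2u}\dd y_2^2$$
descends to $M$ and is bundle-like. Its characteristic form is $e^{-u}\dd y_2$, so $\kappa=\dd u$. This form is basic and is not exact on $M$. By Theorem \ref{KNOWN}(1), $\F$ is neither taut nor unimodular.

Suppose that a finite covering of $M$, with group $\Pi'\subset\Pi$, fibers over $S^1$. Then there is a non-zero morphism $\delta\colon\Pi'\to\Z$ with finitely generated kernel. Some element of $\Pi'$ acts on $\Z^2$ as $A^n$, with $n\neq0$, and $A^n-I$ is invertible over $\mathbb Q$. Hence $\delta$ vanishes on $\Pi'\cap\Z^2$, and it factors through a subgroup of finite index in $\Lambda$. So $\ker\delta$ maps onto the fundamental group of an infinite cyclic covering of a closed hyperbolic surface. That group is not finitely generated, a contradiction.

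The field $\partial_{y_1}$ is a transverse Killing field and $q=3$, so the cohomogeneity is at most two. It is exactly two by Theorem \ref{MAIN}. This proves (1).

For (2), the submersion $(z,y_1)\colon\wM\to\HH^2\times\R$ has connected fibers. It is equivariant for a morphism from $\Pi$ to the connected group $G=\mathrm{PSL}(2,\R)\times\mathrm{GA}(\R)$, where $\mathrm{GA}(\R)$ is the group of orientation-preserving affine maps of the line. This group acts effectively and transitively on $\HH^2\times\R$. Its isotropy group $\mathrm{SO}(2)\times\R^+$ is abelian, and hence strongly unimodular.
\end{proof}

\end{document}
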